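\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathscr O}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{Regional observability of waves without a support condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dehman, Ervedoza and Zuazua proved that a wave is observable from
$(0,T)\times\omega$ if its initial data are supported in a region $\OO$ all of
whose rays reach $\omega$. We study the same estimate with no assumption on the
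support.

In the disc, with $\omega$ touching the boundary, and in boxes and flat tori,
with $\omega$ arbitrary, the energy in $\OO$ of \emph{every} solution is bounded
by the observation for large $T$, even when there are trapped rays. By duality,
every state supported in $\OO$ can be driven exactly to rest in the whole domain.

For general analytic coefficients we prove a H\"older estimate. Two
counterexamples show that its exponent can be arbitrarily small, and that for
smooth coefficients no H\"older estimate need hold, however large $T$ is.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Problem formulation}
Let $\Omega\subset\R^n$ be a smooth bounded domain, let $A(x)$ be a smooth
symmetric positive definite matrix on $\overline\Omega$, and let
$\Delta_A=\dv(A\nabla\,\cdot)$. We also allow $\Omega$ to be a box or a flat
torus. We consider
\begin{equation}\label{wave}
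\partial_t^2u-\Delta_Au=0,\qquad u|_{\partial\Omega}=0,\qquad
(u,\partial_tu)|_{t=0}=U=(u_0,u_1),
\end{equation}
with $U\in L^2(\Omega)\times H^{-1}(\Omega)$. For $V\subset\Omega$ open we put
\[
\|U\|_V=\|u_0\|_{L^2(V)}+\|u_1\|_{H^{-1}(V)} .
\]
Rays are the unit speed generalized geodesics of the metric $A^{-1}$ \cite{MS};
in a box they are defined by unfolding. As in \cite{DEZ}, smooth boundaries have
no contact of infinite order with geodesics.

Let $\omega$ be a non-empty relatively open subset of $\overline\Omega$, let
$\omega_T=(0,T)\times\omega$, and let $\OO\subset\Omega$ be open. Suppose that
every ray issued from $\overline\OO$ at $t=0$ meets $\omega_T$. The main theorem
of Dehman, Ervedoza and Zuazua \cite[Theorem 1.1]{DEZ} gives
$\|U\|_\Omega\le C\|u\|_{L^2(\omega_T)}$ \emph{for data supported in}
$\overline\OO$.

The support condition makes $u$ vanish on $\{|t|<d(x,\OO)\}$. This set meets all
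the remaining rays, so it acts as a second observation region and restores
geometric control in the sense of \cite{LLTT}. We ask whether one can do without
it, that is, whether
\begin{equation}\label{S}
\|U\|_{\OO}\le C\|u\|_{L^2(\omega_T)}\qquad\text{for all solutions of \eqref{wave}.}
\end{equation}
Here the wave may be arbitrarily large along rays that are never observed. The
ray condition survives a small enlargement of $\OO$, so \eqref{S} for the
enlarged set contains the estimate of \cite{DEZ}.

\subsection{Main results}

\begin{theorem}\label{T1}
Let $A=\mathrm{Id}$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\Omega$ is the unit disc of $\R^2$ and $\omega\cap\partial\Omega\ne\emptyset$;
\item[(b)] $\Omega$ is a flat torus of any dimension;
\item[(c)] $\Omega=\prod_{j=1}^n(0,\ell_j)$.
\end{enumerate}
If every ray issued from $\overline\OO$ meets $\omega$, there are $T,C>0$ such
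that \eqref{S} holds. In cases \textup{(a)} and \textup{(c)}, all finite energy
solutions also satisfy
\begin{equation}\label{S1}
\|u_0\|_{H^1(\OO)}+\|u_1\|_{L^2(\OO)}\le C\|\partial_tu\|_{L^2(\omega_T)} .
\end{equation}
Conversely, if \eqref{S} holds for some $T$, every ray issued from $\OO$ meets
$\overline\omega$.
\end{theorem}

\begin{remark}
The set $\omega$ need not separate $\OO$ from the trapped rays, so \eqref{S}
does not come from cutting off the solution.
\end{remark}

For variable analytic coefficients we obtain a weaker modulus of continuity, with
an explicit condition on the time.

\begin{theorem}\label{T2}
Let $A$ and $\partial\Omega$ be real analytic and $\overline\OO\subset\Omega$.
Assume that every ray issued from $\overline\OO$ at $t=0$ reaches
$\omega\cap\Omega$ before time $T$, after finitely many transversal reflections.
Assume also that $T>2\sup_{\Omega}d(\cdot,\omega)$, or that $\OO$ is connected
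and meets $\omega$. Then there are $C>0$ and $\theta\in(0,1)$ such that all
solutions satisfy
\begin{equation}\label{H2}
\|U\|_\OO\le C\|u\|_{L^2(\omega_T)}
+C\|u\|_{L^2(\omega_T)}^{\theta}\,\|U\|_{\Omega\setminus\overline\OO}^{1-\theta}.
\end{equation}
\end{theorem}

Transversality is automatic when $\Omega$ is strictly convex for $A^{-1}$. For
data supported in $\overline\OO$ the last term vanishes. In general \eqref{H2}
implies
\begin{equation}\label{H}
\|U\|_\OO\le C\|u\|_{L^2(\omega_T)}^{\theta}\|U\|_\Omega^{1-\theta},
\end{equation}
and \eqref{H} with $\theta=1$ is \eqref{S}. The next result shows that
Theorem~\ref{T1} does not extend to all analytic coefficients, nor
Theorem~\ref{T2} to all smooth ones.

\begin{theorem}\label{T3}
Let $\Omega=B(0,R)\subset\R^2$, $\omega=\{|x|>R-1\}$ and $\OO=B(0,1/4)$.
\begin{enumerate}
\item[(i)] Given $\theta\in(0,1]$, there are $R$ and a real analytic $A$ for
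which \eqref{H} fails for all $T$ and $C$.
\item[(ii)] For $R=4$ there is a smooth $A$ for which \eqref{H} fails for all
$\theta\in(0,1]$, $T$ and $C$.
\end{enumerate}
In both cases every ray issued from $\overline\OO$ reaches $\omega$ without
reflection.
\end{theorem}

\subsection{Examples}
(1) Theorem~\ref{T1} covers the example of \cite[Section 1.3]{DEZ} in which
geometric control fails for all times. There $\Omega$ is the unit disc, $\omega$
is a thin neighborhood of the boundary arc with angles in $[-\pi/3,\pi/3]$, and
$\OO=\{x_1<-a\}$ with $a>1/2$. The only rays missing $\omega$ are diameters
contained in $\{|x_1|\le1/2\}$.

(2) Some additional time is necessary. In the unit disc take $\omega=\{|x|>a\}$,
$\OO=B(0,\alpha)$ and $a+\alpha<T<2a$. All rays from $\overline\OO$ meet
$\omega_T$. Let $u$ have data $(0,\varphi)$ at time $T/2$, with
$0\le\varphi\not\equiv0$ smooth and supported near $0$. Then $u=0$ on
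$\omega_T$, but $u(0,0)<0$ by Poisson's formula. So Theorem~\ref{T1} does not
hold in the time given by the rays, and the last hypothesis of Theorem~\ref{T2}
cannot be omitted.

\subsection{Related work}
The total energy is observable under the geometric control condition \cite{BLR}.
Recent work on space-time observation sets \cite{NX} and on time-dependent
potentials \cite{LLZ} also concerns the total energy. Without geometric control,
stability is logarithmic \cite{Le,LL1}; the distinction between logarithmic and
H\"older dependence goes back to John \cite{Jo}.

Regional estimates under a support condition are due to \cite{DEZ} and, in a
special case described there, to Bardos. The estimates for general data in
\cite[Section 4]{DEZ} keep a weak norm of the unobserved part as an additive
remainder. Theorem~\ref{T1} has no remainder.

One step of our proof is to control analytic data. Results of that type, in
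separable geometries, were obtained by Haraux \cite{Ha} and Allibert
\cite{Al1,Al2}. The eigenfunctions used for Theorem~\ref{T3}(i) are of the kind
considered in \cite{Al1,LL2}.

\subsection{Methodology and outline}
We prove Theorem~\ref{T1} by constructing controls, in two stages.
\begin{itemize}
\item We remove the \emph{analytic} singularities of a state by cutting it off
inside $\omega$. A compactly supported cutoff always creates new ones. We arrange
for them to lie on rays that return to $\omega$, and sum the resulting iteration.
\item We control the analytic remainder. This uses the first stage again, and the
fact that frequencies below $\lambda$ are observable at cost $e^{\eps\lambda}$
in large time.
\end{itemize}
Harmonic extension in imaginary time, Runge approximation and the Gaussian time
filters of \cite{Ta,LL1} are classical tools.

Section~\ref{sec2} proves Theorem~\ref{T1} from three lemmas, which are
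established in Section~\ref{sec3}. Theorems~\ref{T2} and \ref{T3} are proved in
Section~\ref{sec4}. Section~\ref{sec5} gives the consequences for control, and
Section~\ref{sec6} lists what remains open.

\section{Proof of Theorem \ref{T1}}\label{sec2}

Unless a box is mentioned, in Sections~\ref{sec2} and \ref{sec3} we are in case
(a) or (b), and $X=\overline\Omega$.

\subsection{Notation and three lemmas}
A \emph{state} is an element of $H=H_0^1(\Omega)\times L^2(\Omega)$. Let $S(t)$
be the wave group, and let $\Lambda=\sqrt{-\Delta}$ act on both components. Put
\[
\Pi_\lambda=1_{[0,\lambda]}(\Lambda),\qquad \A_c=e^{-c\Lambda}H,\qquad
\A=\bigcup_{c>0}\A_c .
\]
For a bounded interval $I$, let $\RR_I$ be the range of
\[
f\longmapsto y_f=\int S(-t)(0,f(t))\,dt,\qquad f\in L^2(I\times\omega).
\]
Then $S(-t)\RR_I=\RR_{I+t}$, and $\RR_{(0,T)}$ consists of the states that can be
driven to rest in time $T$. Multiplying a free solution by a cutoff in time and
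using the finite speed of propagation gives
\begin{equation}\label{loc}
y\in\RR_{(0,h)}\quad\text{if the $h$-neighborhood of $\supp y$ lies in }\omega .
\end{equation}

Ranges of bounded operators, and finite sums of them, are Banach spaces for the
quotient norms. We use the following consequence of the Baire and open mapping
theorems.
\begin{itemize}
\item[(B)] If a bounded operator between Banach spaces has its range in an
increasing union of continuously embedded Banach spaces $Y_k$, then it is bounded
into one $Y_k$.
\end{itemize}

A state is \emph{regular} at $x\in X$ if its solution $u$ is real analytic near
$(0,x)$, up to the boundary. The analytic wave front set of $u$ is $WF_a(u)$ over
$\Omega$ and $WF_a(\partial_\nu u)$ over $\partial\Omega$. By Sj\"ostrand's
theorem \cite{Sj}, which is local, this set is a union of generalized
bicharacteristics when the boundary is empty, or analytic and strictly convex.
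Its projection is the set where $u$ is not analytic.

Let $\Sigma$ be the compact space of generalized bicharacteristics with
$|\tau|=1$; we call its elements rays as well. The position $x(t,\rho)$ is
continuous on $\R\times\Sigma$. Let $\Sing(y)\subset\Sigma$ be the closed set of
rays contained in the analytic wave front set of the solution with data $y$. Thus
$S(t)y$ is regular exactly outside $x(t,\Sing y)$. The rays are recurrent:
\begin{itemize}
\item[(R)] A ray that meets a relatively open subset of $X$ does so at
arbitrarily large positive and negative times.
\end{itemize}
Indeed, the flow on a torus is linear. In the disc, gliding rays are periodic,
and the successive chords of any other ray are the iterates of a rotation.

We shall prove the following more precise result.

\begin{theorem}\label{T4}
Let $y\in H$. If every ray of $\Sing(y)$ meets $\omega$, then $y\in\RR_{(0,T)}$
for some $T$. If $y\in\RR_{(0,T)}$, then every ray of $\Sing(y)$ meets
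$\overline\omega$.
\end{theorem}

Let $G$ be the Green operator of $\partial_s^2+\Delta$ on $\R\times\Omega$:
\[
(GF)(s)=-\int_\R\frac{e^{-|s-s'|\Lambda}}{2\Lambda}F(s')\,ds' .
\]
On the constant mode of a torus the kernel is $|s-s'|/2$. ``Harmonic'' refers to
the variables $(s,x)$ and includes the Dirichlet condition on
$\R\times\partial\Omega$.

\begin{lemma}\label{Lgreen}
A state is regular at $x$ if and only if, near $x$, it is the trace on $s=0$ of a
$\mathbb C^2$-valued harmonic function. It is regular everywhere if and only if it
belongs to $\A$. If it is regular outside a compact subset of a relatively open
set $V$, it equals $a+b-(GF)(0)$, where $a\in\A$, $b\in H$ is supported in $V$,
and $F\in L^2((-1,1)\times V)^2$.
\end{lemma}

\begin{lemma}\label{Lpart}
If $\Sing(y)$ is covered by open sets $\mathcal U_1,\dots,\mathcal U_N\subset\Sigma$,
then $y=\sum y_j$ with $y_j\in H$ and $\Sing(y_j)\subset\mathcal U_j$.
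\end{lemma}

\begin{lemma}\label{Llow}
Let $\omega_0\subset X$ be non-empty and relatively open, and assume in the disc
that it meets $\partial\Omega$. For every $\eps>0$ there are $T,C$ such that
\begin{equation}\label{low}
\|U\|_\Omega\le Ce^{\eps\lambda}\|u\|_{L^2((-T,T)\times\omega_0)}
\quad\text{whenever }\lambda\ge1\text{ and }U=\Pi_\lambda U .
\end{equation}
\end{lemma}

\subsection{Removing analytic singularities}
A \emph{patch} is a family $B_k=X\cap B(x_0,kr)$ with $x_0\in\omega$. Here $r$ is
so small that $\overline{B_6}\subset\omega$ and, if $x_0\in\Omega$,
$\overline{B_6}$ is a ball embedded in $\Omega$.

\begin{proposition}\label{PA}
For each patch there is a bounded interval $I$ such that every state regular
outside a compact subset of $B_1$ belongs to $\RR_I+\A$.
\end{proposition}

\begin{proof}
Let $\chi$ be a $C^2$ function of $|x-x_0|$, equal to $1$ on $B_3$ and to $0$
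outside $B_4$, and polynomial in between. Put
$Z=(-1,1)\times(\Omega\setminus\overline{B_2})$. Let $\mathcal H$ be the closed
subspace of harmonic functions in $H^1(Z)^2$, and let
$\mathcal F=L^2((-1,1)\times B_1)^2$. Define
\[
J:\mathcal H\to H,\quad JW=(1-\chi)W(0,\cdot),\qquad\qquad
K:\mathcal F\to\mathcal H,\quad KF=GF|_Z .
\]
By elliptic regularity, $J$ is bounded and $K$ is compact. States supported in
$\overline{B_4}$ belong to $\RR_{(0,r)}$ by \eqref{loc}. Since
$(GF)(0)=\chi(GF)(0)+JKF$, Lemma~\ref{Lgreen} shows that
\begin{equation}\label{red}
w\in\RR_{(0,r)}+\A+JK\mathcal F
\quad\text{if $w$ is regular outside a compact subset of }B_1 .
\end{equation}
It therefore suffices to prove $J\mathcal H\subset\RR_I+\A$ for some $I$.

\smallskip\noindent\emph{Step 1: approximation.}
Let $\mathcal H_0=\{GF'|_Z:F'\in C_c^\infty((3,4)\times\Omega)^2\}$. For such
$F'$ we have $(GF')(0)\in\A_1$, so $J\mathcal H_0\subset\A_1+\RR_{(0,r)}$.

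We claim that $K\mathcal F\subset\overline{\mathcal H_0}$. Let $\ell$ be a bounded
functional on $\mathcal H$ that vanishes on $\mathcal H_0$. The formula
$F\mapsto\ell(GF|_Z)$ defines an $L^2_{loc}$ function on the connected open set
$(\R\times\Omega)\setminus\overline Z$. This function is annihilated by
$\partial_s^2+\Delta$, because $G(\partial_s^2+\Delta)\varphi=\varphi$ for test
functions $\varphi$. It vanishes for $3<s<4$, hence everywhere. So
$\ell\circ K=0$, and the claim follows.

As $K$ is compact, for every $\eta>0$ there is a finite-dimensional subspace of
$\mathcal H_0$ whose orthogonal projector $P_\eta$ satisfies
\begin{equation}\label{runge}
\|(\mathrm{Id}-P_\eta)K\|\le\eta .
\end{equation}

\smallskip\noindent\emph{Step 2: the new singularities return.}
We show that there are a bounded interval $I'$ and finite sets
$\mathcal T_\pm\subset\pm(0,\infty)$ such that, for both signs,
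\begin{equation}\label{ret}
J\mathcal H\subset\RR_{I'}+\A+\sum_{t\in\mathcal T_\pm}S(-t)JK\mathcal F .
\end{equation}

Suppose first that $x_0\in\Omega$. The analytic wave front set of $JW$ is
conormal to the spheres $|x-x_0|=3r$ and $|x-x_0|=4r$. Hence $\Sing(JW)$ lies in
the compact set $\mathcal N$ of rays that are normal to one of these spheres at
$t=0$. (Apply the interior propagation theorem to $1_{t>0}u$, whose source term
is carried by the Cauchy data.)

Each ray of $\mathcal N$ passes through $x_0$. By (R) and compactness,
$\mathcal N$ is covered by finitely many open sets $\mathcal U_j$ with
$x(t_j,\mathcal U_j)\subset B_1$, where the $t_j$ have the prescribed sign.
Write $JW=\sum y_j$ as in Lemma~\ref{Lpart}, and apply \eqref{red} to
$S(t_j)y_j$. This gives \eqref{ret}.

Suppose now that $x_0\in\partial\Omega$. Only this step differs between the two
cases, so we may assume the proposition known for interior patches. The set
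$\Sing(JW)$ lies in the compact set of rays starting in $\overline{B_4}$. The
gliding ones pass through $x_0$ at times of both signs, and neighborhoods of them
are treated as above. Every other one meets $\omega\cap\Omega$, hence the ball
$B_1'$ of some interior patch. A neighborhood of such a ray contributes a piece in
$\RR_{I'}+\A$. Finitely many neighborhoods suffice, so $I'$ can be taken
independent of $W$.

\smallskip\noindent\emph{Step 3: iteration.}
By (B), the inclusion \eqref{ret} holds boundedly with $\A$ replaced by some
$\A_c$, $c\le1$. Use \eqref{runge} with $\eta$ small, and enlarge $I'$. For either
sign we obtain
\[
JW=g+a+\sum_{t\in\mathcal T_\pm}S(-t)JW_t,
\]
\[
\|g\|_{\RR_{I'}}+\|a\|_{\A_c}\le C\|W\|,\qquad
\sum_t\|W_t\|\le\tfrac12\|W\| .
\]
Decompose each term $S(-t)JW_t$ again, using $\mathcal T_+$ if $t\le0$ and
$\mathcal T_-$ if $t>0$, and continue. All times stay in one bounded interval,
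and the total norm of the remaining $W$'s is halved at each stage. The terms
coming from $g$ and $a$ thus form convergent series in a fixed $\RR_I$ and in
$\A_c$.
\end{proof}

\subsection{Controlling the analytic remainder}
For $\sigma,\lambda>0$ we use the filter
\begin{equation}\label{filter}
k(t)=\frac{\sin(\sigma\lambda t)}{\pi t}\,e^{-\lambda t^2/4},\qquad
\hat k(\mu)=\frac1{\sqrt{\pi\lambda}}\int_{-\sigma\lambda}^{\sigma\lambda}
e^{-(\mu-\mu')^2/\lambda}\,d\mu' .
\end{equation}
It satisfies $\int k(t)S(-t)\,dt=\hat k(\Lambda)$ and $0\le\hat k\le1$. Moreover
\begin{equation}\label{tails}
\big|\hat k(\mu)-1_{[0,\sigma\lambda]}(\mu)\big|\le
e^{-(\mu-\sigma\lambda)^2/\lambda}\qquad(\mu\ge0).
\end{equation}

\begin{proposition}\label{PB}
For every $c>0$ there is $T$ such that $\A_c\subset\RR_{(0,T)}$.
\end{proposition}

\begin{proof}
Fix a patch, centered on $\partial\Omega$ in the case of the disc, and put
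$\omega_0=B_{1/2}$.

\smallskip\noindent\emph{Step 1: tails of controls that are analytic in time.}
Let $\mathcal E$ be the Banach space of holomorphic maps
$h:\{\Re t>-1,\ |\Im t|<1\}\to L^2(\omega_0)$ with
$\|h\|_{\mathcal E}=\sup e^{\Re t}\|h(t)\|<\infty$. Put
\[
\Theta_\pm h=\int_0^\infty S(\mp t)(0,h(t))\,dt .
\]
The map $Y(z)=\int_0^\infty S(-t)(0,h(t+z))\,dt$ is holomorphic in $|z|<1$ with
values in $H$. For real $z$ it is the state of a wave with source $-h(z)$. So
$Y(is)$ is harmonic outside $\overline{\omega_0}$, and $\Theta_+h=Y(0)$ is regular
there. The same holds for $\Theta_-h$ by time reversal.

By Proposition~\ref{PA} and (B), there are $I_0$ and $c_0$ such that
\begin{equation}\label{theta}
\Theta_\pm:\mathcal E\to\RR_{I_0}+\A_{c_0}\quad\text{is bounded.}
\end{equation}
The number $c_0$ is fixed before the control time is chosen. We may assume
$c\le\min(c_0,1)$.

\smallskip\noindent\emph{Step 2: one frequency block.}
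We claim that there are $I$ and $C$ such that, for $\lambda\ge1$, every
$y=\Pi_\lambda y$ can be written
\begin{equation}\label{block}
y=g+a,\qquad \|g\|_{\RR_I}\le Ce^{c\lambda/4}\|y\|_H,\qquad
\|a\|_{\A_c}\le Ce^{-\lambda}\|y\|_H .
\end{equation}
Apply Lemma~\ref{Llow} with $\eps=c/40$ at frequency $10\lambda$. By duality there
is $f\in L^2((-T,T)\times\omega_0)$ with
\[
\Pi_{10\lambda}y_f=y,\qquad \|f\|\le Ce^{c\lambda/4}\|y\|_H .
\]
Take $\sigma=5$ in \eqref{filter} and set $h=k*f$. Then $\|h\|_{L^2}\le\|f\|$ and
$y_h=\hat k(\Lambda)y_f$. By \eqref{tails}, $1-\hat k\le e^{-16\lambda}$ on
$[0,\lambda]$, and $\hat k(\mu)\le e^{-5\mu/2}$ for $\mu\ge10\lambda$. Hence
\[
\|y_h-y\|_{\A_c}\le Ce^{-15\lambda}(\|y\|_H+\|f\|) .
\]
For $|\Im t|<1$ we have $|k(t)|\le C\lambda e^{6\lambda-\lambda(\Re t)^2/4}$.
With $L=T+9$, the functions $h_\pm(t)=h(\pm(L+t))$ therefore satisfy
$\|h_\pm\|_{\mathcal E}\le C\lambda e^{-10\lambda}\|f\|$. Now
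\[
y_h=y_{1_{(-L,L)}h}+S(-L)\Theta_+h_++S(L)\Theta_-h_- ,
\]
and \eqref{theta} gives \eqref{block}.

\smallskip\noindent\emph{Step 3: summation.}
Let $y\in\A_c$ and let $\lambda_0$ be a large integer. Apply \eqref{block} to
$\Pi_{\lambda_0}y$, and to $(\Pi_\lambda-\Pi_{\lambda-1})y$ for all integers
$\lambda>\lambda_0$. The latter has norm at most
$e^{-c(\lambda-1)}\|y\|_{\A_c}$. Summing, we get $y=g+a$ with
\[
\|g\|_{\RR_I}\le C(\lambda_0)\|y\|_{\A_c},\qquad
\|a\|_{\A_c}\le C\sum_{\lambda\ge\lambda_0}e^{-\lambda}\|y\|_{\A_c}
\le\tfrac12\|y\|_{\A_c}.
\]
Iteration gives $\A_c\subset\RR_I$. Since $\A_c$ is invariant under $S(t)$, we
may translate $I$ into $(0,\infty)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Each ray of $\Sing(y)$ meets the set $B_1$ of some patch. By (R), it does so at a
time $t$ for which $I+t\subset(0,\infty)$, where $I$ is given by
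Proposition~\ref{PA}. Nearby rays are in $B_1$ at the same time. By compactness,
Lemma~\ref{Lpart} and Proposition~\ref{PA}, we get $y\in\RR_{(0,T)}+\A$ for some
$T$. Proposition~\ref{PB} finishes the proof of the first assertion.

For the second, extend the controlled solution by the free solution for $t<0$ and
by zero for $t>T$. It solves the homogeneous equation outside
$[0,T]\times\overline\omega$. A ray that avoids $\overline\omega$ is not singular
for $t>T$, hence not for $t<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider cases (a) and (b). Let $Y\subset H$ be the closed subspace of states
such that $\Delta y_0$ and $y_1$ are supported in $\overline\OO$. They are regular
outside $\overline\OO$, since $(y_0,0)$ is its own harmonic extension there. By
Theorem~\ref{T4} and (B), $Y$ embeds continuously in one $\RR_{(0,T)}$. For
$y=y_f$ we have
\[
\langle y_1,u_0\rangle-\langle y_0,u_1\rangle=\iint_{\omega_T}fu .
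\]
Taking the supremum over the unit ball of
$H_0^1(\OO)\times L^2(\OO)\subset Y$ gives \eqref{S}.

In the disc, apply the same identity to $\partial_tu$, whose data are
$(u_1,\Delta u_0)$. Choose $y_1\in L^2(\OO)$ and $\Delta y_0=g_0+\dv g$ with
$g_0,g\in L^2(\OO)$. This gives \eqref{S1}.

Conversely, \eqref{S} implies $H_0^1(\OO)\times L^2(\OO)\subset\RR_{(0,T)}$ by
duality. Given $x_0\in\OO$, take $y=(0,y_1)$ in this space with $y_1=|x-x_0|$ near
$x_0$. Near $(0,x_0)$ the solution is radial, odd in $t$ and not analytic. So all
rays issued from $x_0$ are singular, and Theorem~\ref{T4} applies.

In case (c), extend states and controls by odd reflection to the torus with
periods $2\ell_j$, and replace $\omega$ and $\OO$ by the unions of their images.
The odd part of a control for an odd state is again a control. The same arguments
then apply.
\end{proof}

\section{Analytic wave fronts and low frequencies}\label{sec3}

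\subsection{Proof of Lemma \ref{Lgreen}}
If $u$ is analytic near $(0,x)$, then $(u,\partial_tu)(is,\cdot)$ is a harmonic
extension of its data. Conversely, a harmonic extension $W=(W_0,W_1)$ is analytic
up to the boundary, and we may replace it by its even part in $s$. Then
$W_0(it)+\int_0^tW_1(it')\,dt'$ is an analytic solution with the given data. It
equals $u$ near $(0,x)$ by the finite speed of propagation.

Even extensions are unique, so local ones patch together. A global one equals
$\cosh(s\Lambda)y$, which proves the second assertion.

We prove the third in a local form that we need again. Let $w$ be locally in $H$
on $V$, and regular outside a compact set $V_0\subset V$. Let
$\vartheta\in C_c^\infty(V)$ equal $1$ near $V_0$. Let $W$ be the even extension
of $w$, and let $\gamma(s)$ be a cutoff of small support, equal to $1$ near $0$.
Put
\begin{equation}\label{cousin}
F=\gamma(s)[\Delta,\vartheta]W,\qquad p=\vartheta w-(GF)(0)\in H .
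\end{equation}
Outside $V_0$, the function $\vartheta W-GF$ is a harmonic extension of $p$. Near
$V_0$, the function $GF$ is a harmonic extension of $w-p$. Thus
\begin{equation}\label{transfer}
p\text{ is regular on }X\setminus V_0,\qquad w-p\text{ is regular on }V .
\end{equation}
If $w$ is a state on $X$ regular outside $V_0$, then $w-p\in\A$. \qed

\smallskip
Suppose that such a $V_0$ is covered by finitely many open sets $V_i$, and take
$V=\bigcup V_i$. Splitting $\vartheta w$ and $F$ in \eqref{cousin} by a partition
of unity gives
\begin{equation}\label{split}
w=a+\sum_ip_i,\quad a\in\A,\quad
p_i\text{ regular outside a compact subset of }V_i .
\end{equation}

\subsection{Proof of Lemma \ref{Lpart}}
For a Borel subset $E$ of the unit sphere $\mathbb S^d\subset\R^{1+d}$, put
\[
\phi_E(\zeta)=\int_Ee^{\eta\cdot\zeta}\,d\eta\Big/
\int_{\mathbb S^d}e^{\eta\cdot\zeta}\,d\eta .
\]
These functions are bounded with all their derivatives, and they sum to $1$ over
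any finite partition of $\mathbb S^d$. By \cite[Theorem 8.4.11 and Lemma
8.4.12]{Ho},
\begin{equation}\label{hor}
WF_a(\phi_E(D)v)\subset WF_a(v)\cap\{\zeta/|\zeta|\in\overline E\},
\qquad v\in\mathcal S'(\R^{1+d}).
\end{equation}

The wave equation is invariant under translations in $(t,x)$ on a torus, where we
set $d=n$. In the disc it is invariant under translations in $(t,\beta)$, where
$\beta$ is the polar angle and $d=1$. Let $\zeta(\rho)\in\mathbb S^d$ be the
normalized dual variable, which is constant along each ray $\rho$. The multiplier
$\phi_E(D)$ in these variables defines a bounded operator $\Phi_E$ on $H$, and
\begin{equation}\label{mom}
\Sing(\Phi_Ey)\subset\Sing(y)\cap\{\zeta(\rho)\in\overline E\}.
\end{equation}
On a torus this is \eqref{hor} for $u$. In the disc it is \eqref{hor} for
$\partial_\nu u$, since every ray meets the boundary.

By Lebesgue's covering lemma, it suffices to write $y$ as a finite sum of states
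whose singular sets each lie arbitrarily close to a single ray of $\Sing(y)$.
Let $\eps$ be small. By \eqref{mom} we may assume that
$\zeta(\Sing y)\subset\overline E$, where $E$ has diameter at most $\eps$. Let
$E'$ be the $\eps$-neighborhood of $E$. Then $y-\Phi_{E'}y\in\A$.

Apply \eqref{split} with balls $V_i$ of radius $\eps$ centered at points of
$x(0,\Sing y)$. This gives
\[
y\in\sum_i\Phi_{E'}p_i+\A .
\]
For each $i$, the rays of $\Sing(\Phi_{E'}p_i)$ have position and momentum
$\zeta$ within $2\eps$ of those of one ray of $\Sing(y)$. On a torus, position and
momentum determine the ray, and the proof is complete.

In the disc they determine the ray over boundary points. By compactness, the terms
with $V_i\cap\partial\Omega\ne\emptyset$ are therefore of the required kind when
$\eps$ is small. Subtract these terms from $y$. The remainder $y'$ is regular near
$\partial\Omega$, and $\Sing(y')$ is close to $\Sing(y)$.

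Now view the disc as a subset of a large flat torus. By \eqref{transfer} with
$V=\Omega$, there is a state on the torus that is regular outside a compact subset
of $\Omega$ and differs from $y'$ by a function analytic in $\Omega$. Decompose it
by the case already proved, into pieces regular outside compact subsets of
$\Omega$. Bring each piece back to the disc by \eqref{transfer}. These transfers
preserve the analytic wave front sets over $\{0\}\times\Omega$. The sum of the
pieces differs from $y'$ by an element of $\A$. \qed

\subsection{Proof of Lemma \ref{Llow}}
Call a set \emph{good} if it satisfies the conclusion of the lemma. Let
$\mathsf T_v$, $v\in\R^{1+d}$, denote the translations considered above. Let
$\omega'\Subset\omega_0$ be relatively open.

\smallskip\noindent\emph{Step 1: a criterion.}
We claim that $\omega_0$ is good if there are unit vectors $v_1,\dots,v_N$, purely
spatial in the case of a torus, and $L\ge1$, with the following properties:
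\begin{enumerate}
\item[(i)] every ray with $v_i\cdot\zeta(\rho)\ne0$ for all $i$ meets $\omega'$;
\item[(ii)] for each $i$, the images of $\omega'$ under the spatial parts of
$\mathsf T_{sv_i}$, $|s|\le L$, cover a good set $\omega_i$.
\end{enumerate}
We identify solutions with their data. We use a Hilbert norm $\|\cdot\|$,
equivalent to $\|\cdot\|_\Omega$, in which the joint eigenfunctions of the
translations are orthogonal. Their frequencies $\zeta$ satisfy
$|\zeta|\le2\lambda$ when $U=\Pi_\lambda U$. It is enough to consider large
$\lambda$. Fix $\omega'\Subset\omega''\Subset\omega_0$ and $\eps>0$, and put
\[
D_i=\mathsf T_{v_i/\lambda}-\mathrm{Id},\quad \ell=\lceil\eta\lambda\rceil,\quad
M=\lceil L\lambda\rceil,\quad u^{(i)}=D_1^\ell\cdots D_i^\ell u .
\]
Choose $\eta$ so small that translations of length at most $2N\eta$ map $\omega''$
into $\omega_0$, and that $2^{N\ell}(eM/\ell)^\ell\le Ce^{\eps\lambda}$. Write
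$\mathrm{Obs}=\|u\|_{L^2((-T,T)\times\omega_0)}$, where $T$ is sufficiently large
and independent of $\lambda$.

Newton's formula reads
\[
z^j=\sum_{l<\ell}\binom jl(z-1)^l+Q_j(z)(z-1)^\ell ,
\]
where the polynomial $Q_j$ has non-negative coefficients with sum $\binom j\ell$.
Apply it to $u^{(i-1)}$, with $z=\mathsf T_{\pm v_i/\lambda}$ and $0\le j\le M$.
For $l<\ell$, the function $(z-1)^lu^{(i-1)}$ is a combination of translates of
$u$ of length at most $2N\eta$, with coefficients of total modulus at most
$2^{N\ell}$. Also $\sum_{l\le\ell}\binom Ml\le(eM/\ell)^\ell$. Hence, on a fixed
time interval, the $L^2$ norm of $z^ju^{(i-1)}$ over $\omega''$ is at most
$Ce^{\eps\lambda}(\mathrm{Obs}+\|u^{(i)}\|)$.

By (ii), these $2M+1$ translates of $\omega''$ cover $\omega_i$. Since $\omega_i$
is good,
\[
\|u^{(i-1)}\|\le Ce^{3\eps\lambda}\big(\mathrm{Obs}+\|u^{(i)}\|\big).
\]
Chaining these inequalities gives
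\begin{equation}\label{chain}
\|u\|\le Ce^{3N\eps\lambda}\big(\mathrm{Obs}+\|u^{(N)}\|\big).
\end{equation}

For $\delta>0$ let
$\Gamma=\{\zeta:|v_i\cdot\zeta|>\delta|\zeta|\text{ for all }i\}$. There are
$T_\delta,C_\delta$ such that every solution $w$ with frequencies in $\Gamma$
satisfies
\begin{equation}\label{nonres}
\|w\|\le C_\delta\|w\|_{L^2((-T_\delta,T_\delta)\times\omega')} .
\end{equation}
Indeed, the $C^\infty$ wave front set of such a solution lies on the rays with
$\zeta(\rho)\in\overline\Gamma$. These form a compact set, and by (i) they meet
$\omega'$ within a uniform time. Propagation of Sobolev regularity \cite{MS,BLR}
and the closed graph theorem give \eqref{nonres} with a compact remainder. The
class of such $w$ is invariant under $\partial_t$, and no eigenfunction vanishes
on $\omega'$. So the usual compactness-uniqueness argument removes the remainder;
see \cite{BLR} or \cite[Section 2.1]{DEZ}.

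Write $u^{(N)}=w+w'$, where $w$ is the part with frequencies in $\Gamma$. On each
frequency of $w'$, one of the multipliers $D_i$ has modulus at most $2\delta$,
and the others have modulus at most $2$. Thus
$\|w'\|\le(2^N\delta)^\ell\|u\|$. Applying \eqref{nonres} to $w=u^{(N)}-w'$ gives
\[
\|u^{(N)}\|\le C_\delta'\big(2^{N\ell}\,\mathrm{Obs}+(2^N\delta)^\ell\|u\|\big).
\]
Choose $\delta$ with $(2^N\delta)^\eta e^{3N\eps}<1$. For large $\lambda$ the last
term is absorbed in \eqref{chain}, and
$\|u\|\le Ce^{(3N+1)\eps\lambda}\mathrm{Obs}$. This proves the claim.

\smallskip\noindent\emph{Step 2: the disc.}
Let $\omega'$ be a polar rectangle adjacent to $\partial\Omega$. Gliding rays meet
it. Along any other ray, the polar angle advances by a fixed amount between
reflections. The ray meets $\omega'$ unless this amount is $2\pi$ times a rational
number with bounded denominator. So the rays that miss $\omega'$ have their
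momenta on finitely many lines of $\R^2$.

Let the $v_i$ be unit normals to these lines, together with $(0,1)$. They all have
a non-zero angular component. The rotations of $\omega'$ therefore cover a collar
of $\partial\Omega$. The collar satisfies the geometric control condition, so it
is good by \cite{BLR}.

\smallskip\noindent\emph{Step 3: tori.}
We show that every non-empty open set $\omega_0$ invariant under a subtorus
$\mathbb H$ is good, by downward induction on $\dim\mathbb H$. The case
$\omega_0=X$ is clear.

Otherwise, choose a non-empty invariant $\omega'\Subset\omega_0$. By uniform
approximation there is a real invariant trigonometric polynomial
$b\le1_{\omega'}$ with positive mean. Let $k_1,\dots,k_N$ be its non-zero
frequencies, and let $v_i=(0,k_i/|k_i|)$. If the direction of a ray is orthogonal
to no $k_i$, then $b$ has positive average along it. This gives (i).

Each $k_i$ is orthogonal to $\mathbb H$. So the closure $\mathbb H_i$ of
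$\mathbb H+\R k_i$ is a subtorus of larger dimension, and
$\omega'+\R k_i=\omega'+\mathbb H_i$. Let $\omega_i=B+\mathbb H_i$ for a ball
$B\Subset\omega'$. This set is good by induction, and (ii) follows from the
compactness of $\overline{\omega_i}$. The case $\mathbb H=\{0\}$ is the lemma.
\qed

\section{Variable coefficients}\label{sec4}

\subsection{Proof of Theorem \ref{T2}}
Put $\delta=\|u\|_{L^2(\omega_T)}$. Let $\psi$ be a smooth cutoff equal to $1$
near $\overline\OO$ and supported close to it. Applying \cite[Theorem 1.1]{DEZ} to
$\psi U$ gives $\|U\|_\Omega\le C\delta+C\|U\|_{\Omega\setminus\overline\OO}$. So
it suffices to prove \eqref{H}. We normalize $\|U\|_\Omega=1$.

The dual form of \eqref{loc}, valid for any $A$, bounds the Cauchy data on a
compact set by the $L^2$ norm of $u$ on any space-time neighborhood of that set.
It is thus enough to show that each $z_0\in\{0\}\times\overline\OO$ has a
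neighborhood on which $\|u\|_{L^2}\le C\delta^\theta$.

\smallskip\noindent\emph{Step 1: near $z_0$, $u$ is analytic up to $O(\delta)$.}
Fix a characteristic direction at $z_0$. Its ray is at a point
$x_1\in\omega\cap\Omega$ at some time $t_1\in(0,T)$. Let
$\chi\in C_c^\infty(\omega\cap\Omega)$ equal $1$ near $x_1$. Let $v$ be the
solution with data $(1-\chi)(u,\partial_tu)(t_1)$ at time $t_1$. Then the data of
$u-v$ have norm at most $C\delta$, and $v$ vanishes near $(t_1,x_1)$.

Analytic regularity propagates along transversally reflected rays \cite{Sj}. So,
over $z_0$, $WF_a(v)$ misses a neighborhood of the chosen direction, independent
of $U$. For a non-characteristic direction we take $v=u$.

By compactness we obtain a finite Borel partition $(E_j)$ of $\mathbb S^n$ and
solutions $v_j$ such that $WF_a(v_j)$ misses $\overline{E_j}$ over $z_0$. With
$\vartheta\in C_c^\infty(\R\times\Omega)$ equal to $1$ near $z_0$, put
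\[
g=\sum_j\phi_{E_j}(D)(\vartheta v_j).
\]
Then $\|\vartheta u-g\|_{L^2}\le C\delta$, and $g$ is analytic near $z_0$ by
\eqref{hor}. The map $U\mapsto g$ is linear and bounded. By (B) there is $r>0$,
independent of $U$, such that $g$ is holomorphic in the complex ball
$B_{\mathbb C}(z_0,2r)$ and
\begin{equation}\label{struct}
\sup_{B_{\mathbb C}(z_0,2r)}|g|\le C,\qquad
\|u-g\|_{L^2(B(z_0,r))}\le C\delta .
\end{equation}

\smallskip\noindent\emph{Step 2: $\OO$ is connected and meets $\omega$.}
Propagation of smallness for holomorphic functions, applied to $g$, gives
\[
\|u\|_{L^2(B(z_0,r))}\le C\big(\delta+\|u\|_{L^2(V)}\big)^{\theta}
\]
for every non-empty open $V\subset B(z_0,r)$, with $C$ and $\theta$ depending on
$V$. The balls $B(z_0,r)$ cover the connected set $\{0\}\times\overline\OO$, and
one of them meets $\omega_T$. A finite chain of balls gives the result.

\smallskip\noindent\emph{Step 3: $T>2\sup d(\cdot,\omega)$.}
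Choose $h>0$ and $\omega'\Subset\omega\cap\Omega$ with
$T-4h>2\sup d(\cdot,\omega')$. By \cite[Theorems 1.1 and 6.1]{LL1}, every finite
energy solution $w$, with data $W$, satisfies
\[
\|W\|_\Omega\le Ce^{\kappa\mu}\|w\|_{L^2(2h,T-2h;H^1(\omega'))}
+\frac{C_1}\mu\|W\|_H\qquad(\mu\ge\mu_0).
\]
Multiplying the equation by $\bar w$ times the square of a cutoff bounds the
observed norm by $C\|(w,\partial_tw)\|_{L^2((h,T-h)\times\omega)}$.

Take $w=k*u$ with $k$ as in \eqref{filter}. By \eqref{tails},
$\|W\|_H\le C_2\sigma\lambda\|W\|_\Omega+Ce^{-c\lambda}$, with $C_2$ independent
of $\sigma$. Splitting the convolution at $|t|=h$ bounds the observed norm by
$C\lambda^2\delta+Ce^{-h^2\lambda/8}$. Put $\mu=2C_1C_2\sigma\lambda$, and fix
$\sigma$ so small that $\kappa\mu\le h^2\lambda/16$. For large $\lambda$ we obtain
\[
\|W\|_\Omega\le Ce^{C\lambda}\delta+Ce^{-c\lambda}.
\]

On $B(z_0,r/2)$ we have $g-(1_{|t|<r/2}k)*g=O(e^{-c\lambda})$. To see this, write
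the sine in $k$ as a difference of two exponentials, and move the two contours a
small distance into opposite half-planes. The residue at $t=0$ gives $g$. With
\eqref{struct} it follows that
\[
\|u-k*u\|_{L^2(B(z_0,r/2))}\le C\lambda\delta+Ce^{-c\lambda}.
\]
Hence $\|u\|_{L^2(B(z_0,r/2))}\le Ce^{C\lambda}\delta+Ce^{-c\lambda}$ for all
large $\lambda$. Optimizing in $\lambda$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{T3}(i)}
Let $R\ge4$, $r=|x|$, and $A_0=a(r)\,\mathrm{Id}$, where
\[
a(r)=\frac{r^2}{q(r)},\qquad q(r)=\frac{r^2}{1+r^2}+4r^2e^{-r^2}.
\]
This matrix is analytic and positive. We have $q'>0$ on $(0,1]$,
$q\ge1/2>q(1/4)$ on $[1,\infty)$, $q(1)>1.9$, and $q\le1.3$ on $[2,\infty)$.

A ray with angular momentum $L$ satisfies $\dot r^2=a(1-L^2/q)$. If it starts in
$\overline\OO$, then $L^2\le q(1/4)$. Its only possible turning point is then a
simple one in $r\le1/4$. So it reaches $\omega$ without reflection.

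Let $\phi=f(r)e^{im\beta}$ be the normalized first Dirichlet eigenfunction with
angular frequency $m$, and let $\lambda^2$ be its eigenvalue. Thus
\begin{equation}\label{ode}
-r^{-1}(raf')'+(m^2/q-\lambda^2)f=0 .
\end{equation}
A test function supported near $r=1$ shows that $\lambda^2\le m^2/1.9$ for large
$m$. With $\varphi=\frac14\log_+(r/2)$, Agmon's identity gives
\[
\int_\Omega\big(m^2/q-\lambda^2-m^2a\varphi'^2\big)e^{2m\varphi}|\phi|^2\,dx\le0 .
\]
The bracket is at least $-m^2$ for $r<2$, and at least $m^2/8$ for $r>2$. Hence
\[
\|\phi\|_{L^2(B(0,2))}\ge\tfrac13,\qquad
\|\phi\|_{L^2(\omega)}\le3\Big(\frac{R-1}2\Big)^{-m/4}.
\]

Interior elliptic estimates bound $f$ and $f'$ at $r=1/8$ by
$Cm^C\|\phi\|_{L^2(\OO)}$. By \eqref{ode}, the vector $(f,f'/m)$ solves a linear
system with coefficients $O(m)$ on $[1/8,2]$. Gronwall's lemma then gives
$\|\phi\|_{L^2(\OO)}\ge ce^{-C_0m}$, with $C_0$ independent of $R$.

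For $u=\cos(\lambda t)\phi$ and $m\to\infty$, inequality \eqref{H} forces
$\theta\log\frac{R-1}2\le4C_0$. This is false for large $R$. \qed

\subsection{Proof of Theorem \ref{T3}(ii)}
Take $R=4$. As a function of $r^2$, $q$ is strictly concave on $[1,2]$, with
negative second derivative, and its first derivative changes sign there. So $q$
has a non-degenerate local maximum $r_0\in(1,\sqrt2)$.

Let $\mathcal M$ be the set of smooth symmetric matrices that equal $A_0$ for
$r\ge r_0$ and lie in a small open $C^2$ neighborhood of $A_0$. It is a Baire
space for the $C^\infty$ topology. For $A\in\mathcal M$ the ray condition
persists, and the rays through $0$ are close to diameters.

Let $\mathcal M_j$ be the closed subset where \eqref{H} holds with $T=C=j$ and
$\theta=1/j$. If \eqref{H} holds for some $\theta,T,C$, then $A$ belongs to some
$\mathcal M_j$. We show that each $\mathcal M_j$ has empty interior.

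Suppose that $\mathcal M_j$ contains a $C^k$ neighborhood of some $A$, with
$k\ge2$. By density we may assume that $A=A_0$ near the circle $r=r_0$.

\smallskip\noindent\emph{Two quasimodes.}
The WKB construction at the non-degenerate minimum of $1/q$ in \eqref{ode}
\cite[Chapter 3]{DS} gives $\lambda_m\sim m/\sqrt{q(r_0)}$ and real functions
\[
\phi_m=e^{-m\varphi(r)}b_m(r)\cos m\beta,\qquad
(\Delta_A+\lambda_m^2)\phi_m=O(m^{-\infty}),
\]
supported in a thin annulus around $r=r_0$. Here
$\varphi(r_0)=\varphi'(r_0)=0<\varphi''(r_0)$, and $b_m$ converges in $C^\infty$ to
a function positive at $r_0$. Consequently $|\nabla\phi_m|\ge c>0$ on
\[
N_m=\{r_0-2m^{-1/2}\le r\le r_0-m^{-1/2}\}.
\]

Let $g_m=\Re(e^{i\lambda_m\psi}c_m)$ be a Gaussian beam \cite{Ra} along a ray
through $0$. Here $\Im\psi\ge0$, $\nabla\psi\ne0$, and $c_m$ is bounded in
$C^\infty$. The beam satisfies $(\Delta_A+\lambda_m^2)g_m=O(m^{-\infty})$ for
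$r\le r_0$, and $\|g_m\|_{L^2(\OO)}\ge m^{-1}$ for large $m$.

\smallskip\noindent\emph{Absorbing the beam.}
Let $\chi_m$ be a radial cutoff passing from $1$ to $0$ across $N_m$, with
$\partial^\alpha\chi_m=O(m^{|\alpha|/2})$. For
$Y=\overline{\nabla\psi}/(i\lambda_m|\nabla\psi|^2)$ and any amplitude $b$,
\[
e^{i\lambda_m\psi}b=\dv(e^{i\lambda_m\psi}bY)-e^{i\lambda_m\psi}\dv(bY).
\]
Apply this repeatedly to the amplitude of $[\Delta_A,\chi_m]g_m$. Each step gains
a factor $m^{-1/2}$. For every $K$ we obtain
\[
[\Delta_A,\chi_m]g_m=\dv J_m+O(m^{-K}),\qquad \|J_m\|_{C^k}\le C_Km^{k+1},
\]
with $J_m$ real and supported in $N_m$. For $N\ge2$, put
$w_m=\phi_m+m^{-N}\chi_mg_m$, $\xi=\nabla w_m$, and
\[
B_m=-m^{-N}\Big(\frac{J_m\otimes\xi+\xi\otimes J_m}{|\xi|^2}
-\frac{(J_m\cdot\xi)\,\xi\otimes\xi}{|\xi|^4}\Big).
\]
This symmetric matrix is smooth and supported in $N_m$, and
$B_m\nabla w_m=-m^{-N}J_m$. Moreover $\|B_m\|_{C^k}\le C_Km^{C(k)-N}$, where
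$C(k)$ does not depend on $N$ or $K$. Fix $N>C(k)$. Then $A+B_m\in\mathcal M_j$
for large $m$, and
\[
(\Delta_{A+B_m}+\lambda_m^2)w_m=O(m^{-K}).
\]

For the matrix $A+B_m$, the solution with data $(w_m,0)$ is
$\cos(\lambda_mt)w_m+O(m^{-K})$ in $L^2((0,j)\times\Omega)$. The function $w_m$ is
bounded, vanishes on $\omega$, and equals $m^{-N}g_m$ on $\OO$. The inequality
defining $\mathcal M_j$ therefore gives $m^{-N-1}\le Cm^{-K/j}$. This is false for
$K>j(N+1)$ and $m$ large. By Baire's theorem, some $A\in\mathcal M$ lies in no
$\mathcal M_j$. \qed

\section{Consequences for control}\label{sec5}

The control result \cite[Theorem 5.1]{DEZ} prescribes the final state exactly on
$\OO$ only. Our estimates give control of the whole state.

\begin{corollary}
Let $y\in H_0^1(\OO)\times L^2(\OO)$, extended by zero.
\begin{enumerate}
\item[(i)] In the setting of Theorem~\ref{T1}, if every ray from $\overline\OO$
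meets $\omega$, then $y$ can be driven to rest in all of $\Omega$ by a control
$f\in L^2(\omega_T)$ with $\|f\|\le C\|y\|_H$. It can also be reached exactly from
rest.
\item[(ii)] In the setting of Theorem~\ref{T2}, for each $\eps\in(0,1)$ a control
with $\|f\|\le C\eps^{-(1-\theta)/\theta}\|y\|_H$ drives $y$ to a state of norm at
most $\eps\|y\|_H$ in $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) was obtained in the proof of Theorem~\ref{T1}; its last assertion follows
by time reversal. For (ii), inequality \eqref{H} gives
$\|U\|_\OO\le C\eps^{-(1-\theta)/\theta}\|u\|_{L^2(\omega_T)}+\eps\|U\|_\Omega$.
The Hahn--Banach theorem then yields the control, after rescaling $\eps$ by a
constant.
\end{proof}

For general data, the known cost of approximate control is $e^{C/\eps}$, with the
error measured in a weaker norm \cite{LL1}.

\section{Open problems}\label{sec6}

\subsection{Other geometries}
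We have not characterized all analytic geometries in which \eqref{S} holds.
Theorem~\ref{T3}(i) shows that a condition on the rays issued from $\OO$ does not
suffice in general. The disc with $\overline\omega\subset\Omega$ is not covered by
our proof.

\subsection{Time and grazing rays}
The time in Theorem~\ref{T1} comes from Baire's theorem and is not explicit. The
theorem also leaves undecided the case where some ray from $\overline\OO$ misses
$\omega$, although all rays from $\OO$ meet $\overline\omega$.

\subsection{Glancing rays}
Theorem~\ref{T2} is proved only for interior regions and transversal reflections.
At diffractive points, analytic singularities follow more rays than smooth ones
\cite{Sj}, so the geometric condition may have to change there.

\end{document}
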